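# Random Access to LZ77-Compressed Strings Needs Nearly Logarithmic Space Overhead, Unless Every Linear Problem Is Easy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A string of length $n$ generated by a grammar of size $g$ can be stored in $O(g)$ words with $O(\log n)$ random access time. For a string with $z$ phrases in its LZ77 parse, polylogarithmic access is known in $O(z\log(n/z))$ words. Whether $O(z)$ words suffice is a long-standing open problem.

We give a conditional negative answer. Suppose that $O(z\log^{1-\varepsilon}n)$ words suffice for some $\varepsilon>0$. We show that then every linear data structure problem over $\mathbb F_2$ with polynomially more queries than input bits is easy in an amortized sense: its table of answers can be shrunk by any sufficiently small polynomial factor $\tau$, with only $\tau^{O(1)}$ probes per query. If some family of matrices has no such trade-off, LZ77 therefore needs $z\log^{1-o(1)}n$ words, and the known data structures are optimal up to a factor $\log^{o(1)}n$. The result holds for binary strings and arbitrary cell-probe data structures. It rests on an unconditional construction that reuses each phrase boundary for independent computations at almost logarithmically many scales.

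## 1 Introduction

Large repetitive collections are kept in compressed form, and most queries concern a small part of the data. The basic operation is *random access*: given a position $i$, report the symbol $S[i]$ of the original string $S$. Ideally this takes time polylogarithmic in $n=|S|$, and space proportional to the compressed size.

Bille, Landau, Raman, Sadakane, Satti and Weimann [7] achieved this for grammars. They support access in $O(\log n)$ time with $O(g)$ words, where $g$ is the grammar size. Their result applies to other compression schemes through conversion to a grammar.

For the scheme of Ziv and Lempel [23], this conversion has a cost. The *LZ77 size* of $S$ is the least number $z$ of phrases into which $S$ can be cut so that each phrase is a single symbol or occurs within the preceding phrases. There is always a grammar of size $O(z\log(n/z))$ [9, 19], and a nearly logarithmic loss is sometimes necessary [9]. This leaves the following question, posed for example in [3, 10, 16].

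> Can a string be stored in $O(z)$ words so that random access takes polylogarithmic time?

An unconditional negative answer would be a super-polylogarithmic cell-probe lower bound for an explicit static problem with polynomially many queries. No such bound is known for any problem, and known barriers stand in the way [11, 21]. We therefore give a reduction. It shows that a positive answer, or even a saving of $\log^{\varepsilon}n$ over the known bound, would yield a strong trade-off for every linear data structure problem.

### Our Results

We work in the cell-probe model with words of $\Theta(\log n)$ bits. Computation is free, so the results also apply to the RAM. Phrases do not overlap their sources. Allowing overlaps can only decrease $z$, so the lower bound covers that variant too.

A matrix $M\in\mathbb F_2^{m\times u}$ defines a *linear problem*: store a vector $y\in\mathbb F_2^u$ and report any requested entry of $My$. A *structure for $N$ vectors with space $\sigma$ and time $t$* stores any $y_1,\dots,y_N$ in $\sigma N$ bits, and finds any entry of any $My_i$ by reading $t$ bits. The encoding and the adaptive query algorithm are arbitrary and may depend on $M$. Storing all answers gives space $m$ and time $1$. Storing the vectors gives space $u$ and time $u$.

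**Theorem 1.** *Suppose that, for some constants $\varepsilon>0$ and $c$, binary strings of length $n$ and LZ77 size at most $z$ can be stored in $O(z\log^{1-\varepsilon}n)$ words with random access in $O(\log^c n)$ probes. It suffices to assume this for $n\le z^3$. Then there is a constant $C$ with the following property.*

*Fix $\delta>0$, let $m$ be sufficiently large, and put $\tau=m^\delta$. Every matrix over $\mathbb F_2$ with $m$ rows and at most $m/\tau^C$ columns has, for every $N\ge 2^{\tau^C}$, a structure for $N$ vectors with space $m/\tau$ and time $\tau^C$.*

The constant $C$ does not depend on $\delta$, and the matrix is arbitrary. For example, take a random matrix with $m^{0.9}$ columns and let $\delta$ be tiny. The structure is polynomially smaller than the table of answers, yet a query reads only $m^{C\delta}$ bits. Our hypothesis is that this is not always possible.

**Linear Hardness Hypothesis.** *For every constant $C$ there is a $\delta>0$ such that the following holds for infinitely many $m$, with $\tau=m^\delta$. Some matrix over $\mathbb F_2$ with $m$ rows and at most $m/\tau^C$ columns has no structure for $2^{\lceil\tau^C\rceil}$ vectors with space $m/\tau$ and time $\tau^C$.*

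**Corollary 1.** *Under the Linear Hardness Hypothesis, there is no $\varepsilon>0$ for which LZ77-compressed binary strings support polylogarithmic-time random access in $O(z\log^{1-\varepsilon}n)$ words. In particular, $O(z)$ words do not suffice.*

The main work is an embedding of circuits into strings. Write $[F]=\{0,\dots,F-1\}$. An *ordered circuit* of arity $F\ge2$ and depth $h\ge1$ is defined as follows.

- Each gate has a *level* $j\in\{0,\dots,h\}$ and an *address* $(a_{j+1},\dots,a_h)\in[F]^{h-j}$. Many gates may have the same level and address.
- The gates of level $0$ are the inputs.
- A gate of level $j\ge1$ and address $a$ has at most one *$i$-th child* for each $i\in[F]$. This child has level $j-1$ and address $(i,a)$. The value of the gate is the sum of the values of its children.

The gates with their levels and addresses, but without the wires, form the *frame* of the circuit.

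**Theorem 2.** *Let $Q=(2^hF)^{c_0}$ for a suitable absolute constant $c_0$. Let $K\ge Q$, $N\ge K^{K+2}$ and $b\le N$. Fix $N$ ordered circuits on a common frame with $G$ gates, of which $I$ are inputs. Then there are integers $z\ge N$ and $n$ with*
$$z=O\big(NQ\,(G/K+I+K)\big),\qquad n\le z^2\,2^{O(b+KQ\log^2(GK))},$$
*and the following property. Every assignment of $b$-bit integers to all the inputs can be encoded as a binary string of length $n$ and LZ77 size at most $z$, from which the value of any gate is found with $O(\log n)$ random accesses.*

In our application $K=\log^{1-o(1)}n$ and $Q=\log^{o(1)}n$. The string then exposes almost $\log n$ gate values per phrase, each of almost $\log n$ bits.

*Remark.* The circuits in Theorem 2 may all be wired differently, for instance at random. A small random access structure would compress the gate values of every such collection. The lower bound thus needs only the hardness of some collection of ordered circuits. The Linear Hardness Hypothesis is a convenient sufficient condition.

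### Related Work

**The random access problem.** Ganardi, Jeż and Lohrey [12] recovered the bound of [7] by balancing grammars at constant cost in size. Block trees [4] support access in $O(z\log(n/z))$ words. Linear space is known for restricted parses, including LZ-End [8, 14] and parses of bounded height [3]. Bille, Gørtz, Jessen, Li, Tarnow and Zhou [6] recently proved a logarithmic separation of LZ77 from both LZ-End and grammars. Such separations concern particular representations and do not exclude other data structures.

**Lower bounds.** Verbin and Yu [20] proved an $\Omega(\log n/\log\log n)$ time bound for grammars in near-linear space. Duyster and Kociumaka [10] obtained tight trade-offs in almost all parameter ranges. These bounds carry over to LZ77 but are at most logarithmic. We know of no earlier result, conditional or otherwise, that rules out polylogarithmic access in $O(z)$ words.

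**Linear problems.** Linear problems are closely tied to matrix rigidity [11]. For a single vector, counting shows that for almost every $M$, any structure with linear encoding and decoding and space $m/2$ needs time $\Omega(u/\log m)$. Our hypothesis asks for a much smaller time bound, but it asks for it against arbitrary encodings and after amortization.

Set disjointness, a common basis for conditional space bounds [13, 18], reduces to a linear problem. Let the rows of $M$ be fixed sets. By random sampling, any set $Y$ has $O(\log m)$ subsets such that each row meeting $Y$ meets one of them in an odd number of elements. Hence the corresponding amortized hardness of set disjointness implies our hypothesis.

We do not derive the hypothesis from the single-instance conjectures of [13, 18], and some caution is warranted. Non-rigidity gives nontrivial trade-offs for special matrices [2], and rectangular matrix multiplication gives amortized ones for very thin matrices [1]. In the trade-offs known to us, the exponent relating time to saving is unbounded as $\delta\to0$, so they are consistent with the hypothesis.

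### Overview

Section 2 shows that, at constant cost, a phrase may add a fixed amount to every letter it copies. This lets a parse perform additions.

Two phrases meeting at a boundary can be lengthened outwards for free, provided each still has an earlier occurrence. One boundary can therefore play different roles at different length scales. We regard it as a register, and each scale as a round of computation. Section 3 defines the resulting model, whose rules reflect three constraints.

- Sources lie to the left, so each round reads from much farther back than the round before.
- Ending a shifted region forces another boundary to take on the same shift, so nonzero registers are duplicated in every round.
- Nested copies make the string long, so registers have ranks that limit the nesting.

We evaluate ordered circuits in this model and then erase all registers in one round, in the spirit of Bennett's uncomputation [5]. The same registers then serve new circuits.

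Section 4 turns any computation in this model into a string. Gathering all registers afresh in each round would cost too many phrases, so auxiliary boundaries do the gathering and are themselves reused. Making the same operations matter at many scales is familiar from the lower bounds of Pătraşcu and Demaine [17].

Section 5 proves both theorems. There, a theorem of Lotti and Romani [15] and Yates's evaluation scheme [22] turn any linear problem into small ordered circuits.

## 2 Parses with Shifts

Consider strings whose letters lie in an abelian group. Let $X+\lambda$ be the string obtained by adding $\lambda$ to every letter of $X$. Write $X\sqsubseteq Y$ if $X$ is a substring of $Y$.

A *shifted parse* of a string $T$ cuts it into phrases as follows. The first phrase is the letter $0$. Every other phrase has the form $X+\lambda$, where $X$ occurs within the preceding phrases. We call $\lambda$ the *shift* of the phrase.

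**Lemma 1.** *Let $T$ be a string of integers of absolute value less than $V$, with a shifted parse of $z'$ phrases. There is a binary string of length $2V+6V|T|$ and LZ77 size $O(z'+\log V)$ from which any letter of $T$ is found with $O(1+\log V)$ accesses.*

*Proof.* Encode a letter $v$ as $E(v)=0^{2V+v}1^{2V}0^{2V-v}$, and take the string $0^{2V}E(T)$. Its prefix $0^{2V}E(0)$ needs $O(1+\log V)$ phrases, by doubling.

Consider a phrase $X+\lambda$. We have $|\lambda|<2V$. If $\lambda\ge0$, then $E(X+\lambda)$ is $0^\lambda$ followed by $E(X)$ without its last $\lambda$ symbols. The case $\lambda<0$ is symmetric. Two ordinary phrases therefore suffice.

The block encoding $T[i]$ starts at a known position. Between offsets $V$ and $3V$ it consists of zeros followed by ones, and the first one is at offset $2V+T[i]$. Binary search finds it. ∎

## 3 Register Systems

### The Model

A *register system* has four parameters: the number of rounds $K\ge2$, the reach $d\ge1$, the number $s$ of registers per slot, and the number of ranks $D$.

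A *slot* is a vector $x=(x_0,\dots,x_K)\in[K]^{K+1}$. Slots are ordered by the highest coordinate in which they differ. Let $e_0,\dots,e_K$ be the unit vectors. For $1\le g\le K$, a *$g$-box* is a maximal set of slots that agree outside the coordinates $\max(0,g-d),\dots,g$. It splits into $K$ *$g$-layers* according to $x_g$.

Each slot holds $s$ registers. A register has a fixed *side*, left or right, and fixed *even* and *odd ranks* in $[D]$. We write $\operatorname{rank}_g(p)$ for the rank of $p$ that matches the parity of $g$. Values lie in an abelian group and are initially zero. Round $g=1,\dots,K$ has two steps.

**Copy step.** Some registers are declared *senders*. They must include every register with a nonzero value. Each sender $q$, in slot $x$, passes its value to its own *receiver* $p$ in slot $x+e_{g-1}$, and also keeps the value. We require that:

- $p$ is not a sender, and $p$ made no addition in round $g-1$;
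- $p$ and $q$ have opposite sides;
- the ranks satisfy
$$\operatorname{rank}_g(p)=\operatorname{rank}_g(q),\qquad \operatorname{rank}_{g-1}(p)>\operatorname{rank}_{g-1}(q).\tag{1}$$

**Addition step.** Simultaneously, each register $p$ may add to itself a constant and the values of some senders $q_1,\dots,q_f$. The registers $p,q_1,\dots,q_f$ must lie in one $g$-box. Both the coordinate $x_g$ and $\operatorname{rank}_g$ must strictly decrease along this sequence.

### Evaluating and Erasing Circuits

**Lemma 2.** *Let $K\ge18h^2F$. Consider at most $\lceil K^{K+2}/(16h)\rceil$ ordered circuits on a common frame with $G$ gates and $I$ inputs. There is a register system with $K$ rounds and*
$$d=h+1,\qquad s=O(2^hhFG),\qquad D=O(h^2F^2),$$
*in which every gate value is the value of some sender. It adds $O(2^hhFI)$ constants per circuit, each of which is an input or its negative.*

*Proof.* We use *phases* starting at the even rounds $g_0=2,\ 2+(2h+2),\ 2+2(2h+2),\dots$. A phase uses rounds $g_0,\dots,g_0+h+1$, and all other rounds are idle. At least $K/(8h)$ phases fit. Each phase will begin and end with all registers zero.

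Fix a phase. Call round $g_0+t$ its *step $t$*, and write $f_t=e_{g_0+t}$.

*Layout.* Each slot has one register of every *type* $(\gamma,\sigma,k,A)$, where

- $\gamma$ is a gate of the frame, of level $j$ and address $(a_{j+1},\dots,a_h)$;
- $\sigma\in\{+1,-1\}$ is a sign;
- $k\in\{jF,\dots,hF\}$ is a copy number;
- $A\subseteq\{j+1,\dots,h+1\}$ records the steps at which the value was passed on.

This gives the claimed $s$. The *offset* of the type is
$$Ff_j+\sum_{t=j+1}^{h}a_tf_t+kf_{h+1}+\sum_{t\in A}f_{t-1}.$$
Every coordinate of an offset is at most $hF+1$.

An *anchor* is a slot whose coordinates $g_0,\dots,g_0+h+1$ are all less than $K-hF-1$. Since $(h+2)(hF+1)\le K/2$, at least half of all slots are anchors. We assign each circuit its own pair of a phase and an anchor, and there are enough pairs. For each type, a circuit uses the register of that type in the slot given by its anchor plus the offset. Circuits in the same phase thus use disjoint registers.

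The side of a register is left if $|A|$ is even, and right otherwise. Put $a_{h+1}=0$ and
$$\rho=k(h+1)F+jF+a_{j+1}.$$
The even rank is $\rho$ plus the number of odd elements of $A$. The odd rank is $\rho$ plus the number of even elements of $A$. All ranks are $O(h^2F^2)$.

*Evaluation.* We describe the actions for one circuit, and write $\operatorname{val}(\gamma)$ for the value of $\gamma$. In step $0$ there are no senders. Each register $(\gamma,\sigma,k,\emptyset)$ with $\gamma$ an input adds the constant $\sigma\operatorname{val}(\gamma)$.

In step $t$, for $1\le t\le h+1$, the senders are the registers $(\gamma,\sigma,k,A)$ of level $j<t$ with $A\subseteq\{j+1,\dots,t-1\}$. The receiver of such a register is $(\gamma,\sigma,k,A\cup\{t\})$. Its slot, side and ranks are as required, and it has not been used earlier in the phase.

If $t\le h$, each register $(\gamma,\sigma,k,\emptyset)$ of level $t$ then adds the senders $(\gamma_i,\sigma,k,\emptyset)$. Here $\gamma_i$ is the $i$-th child of $\gamma$, if it exists, and the children are listed by decreasing $i$. The slots involved differ only along $f_{t-1}$ and $f_t$, so they lie in one box. Along $f_t$, the offset is $F$ for $\gamma$ and $i$ for $\gamma_i$. Apart from a common term, the rank is at least $tF$ for $\gamma$ and is $(t-1)F+i$ for $\gamma_i$. The addition is therefore legal.

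By induction, the senders include all nonzero registers. After the copying in step $h+1$, every register $(\gamma,\sigma,k,A)$ holds $\sigma\operatorname{val}(\gamma)$. In that step, $(\gamma,+1,hF,\emptyset)$ is a sender with value $\operatorname{val}(\gamma)$.

*Erasure.* In step $h+1$, every register of level $0$ adds the constant $-\sigma\operatorname{val}(\gamma)$. Every register $(\gamma,\sigma,k,A)$ of level $j\ge1$ adds the senders
$$(\gamma_i,\,-\sigma,\,k-F+i,\,\emptyset),$$
again listed by decreasing $i$. These types exist because $k-F\ge(j-1)F$. All slots involved lie in one box because $d=h+1$. The copy numbers strictly decrease, and so do the coordinates along $f_{h+1}$. The ranks decrease too, because the part $jF+a_{j+1}$ of $\rho$ is always less than $(h+1)F$. Thus the addition is legal, and it leaves every register zero.

Only registers of level $0$ add constants, at most twice each. This gives the claimed count. ∎

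## 4 From Register Systems to Strings

We now realize a register system with a number of phrases that does not grow with the number of rounds each register takes part in.

**Lemma 3.** *Consider a register system with $s\ge K^2$ that adds constants $\Gamma$ times in total. There is a string $T$ in which the value of every sender of every round occurs as a letter. It has a shifted parse with $O(D^2sK^{K+1}+\Gamma)$ phrases, each of length*
$$2^{O(K(D+\log s)(d\log K+\log(Ds)))}.$$
*Every nonzero shift is one of the added constants.*

The rest of this section proves the lemma.

### Junctions and Links

Let $r$ be the least integer with $4^r\ge s$. In every slot, and for every $(\rho_0,\rho_1)\in[D]^2$, create one *junction* $(\alpha,\beta)$ for each pair of binary strings of length at most $r$. Its even rank is $\rho_0+r-|\beta|$, and its odd rank is $\rho_1+r-|\alpha|$.

Identify the registers of the slot that have ranks $(\rho_0,\rho_1)$ with distinct junctions satisfying $|\alpha|=|\beta|=r$. All other junctions are *carriers*. A slot has $O(D^2s)$ junctions, and all ranks are less than $D'=D+r$.

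A junction has a left and a right *half*. For each round $g$ we define *links* from halves in slot $x$ to junctions in slot $x-e_{g-1}$.

- A receiver links the half on its own side to its sender.
- If $g$ is even, a carrier $(\alpha,\beta)$ with $|\alpha|<r$ links its left half to $(\alpha0,\beta)$ and its right half to $(\alpha1,\beta)$, for the same pair $(\rho_0,\rho_1)$. If $g$ is odd, the roles of $\alpha$ and $\beta$ are exchanged. Such a link is omitted if $x_{g-1}=0$ or if its target is a sender.

Every link of round $g$ from $p$ to $q$ stays within a $g$-layer and satisfies (1). Each junction is the target of at most one link, so the links form a forest. A *root* is a junction that is not a target.

A slot with $x_{g-1}<K-1$ has $O(D^22^r)=O(D^2\sqrt s)$ roots. The remaining slots are a $1/K$ fraction of all slots. Since $\sqrt s\le s/K$, the number of roots in one round is
$$O(D^2sK^{K}).\tag{2}$$

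We also give values to halves. The half on a register's own side has the value of the register. Every other half has value zero. For a half $Z$, let $v'_g(Z)$ be its value after the copy step of round $g$, and $v_g(Z)$ its value after the whole round. We use the same notation for registers.

### Growing the Halves

Each half is now also a string. The *window* $W(p)$ of a junction is its left half followed by its right half. Initially, half $Z$ is the single letter $v_K(Z)$.

We run stages $g=K,K-1,\dots,1$, in the reverse order of the rounds. A stage extends left halves to the left and right halves to the right. Hence every earlier version of a window occurs in the later ones.

Stage $g$ assigns to each junction $p$ a string $P_g(p)$, its *pad*, which depends only on the $g$-layer of $p$ and on $\operatorname{rank}_g(p)$. Define the *origin* $O_g(p)=P_{g+1}(p)^3$ for $0\le g<K$, and let $O_K(p)$ be the letter $0$. We maintain the following invariant.

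**Invariant $g$.** Every half $Z$ of a junction $p$ satisfies the applicable condition.

- **(a)** If $Z$ is linked to $q$ in round $g+1$, then $Z\sqsubseteq W(q)$.
- **(b)** Otherwise, $Z-v_g(Z)\sqsubseteq O_g(p)$.

There is no round $K+1$, so Invariant $K$ holds initially. Stage $g$ assumes Invariant $g$ and establishes Invariant $g-1$. It treats each $g$-box separately. Below, *old* means before the stage.

The *base* $B$ of the box is the concatenation of

- the origins $O_g(p)$ of its junctions, once for each $(g+1)$-layer and rank (for $g=K$, just the letter $0$);
- the string $O_g(p)+\lambda$ for each register $p$ of the box that adds a constant $\lambda$ in round $g$.

We process the layers of the box by increasing $x_g$. After layer $L$ is processed, its *hub* $H(L,\kappa)$ is the concatenation of the windows of its round-$g$ roots with $\operatorname{rank}_g$ equal to $\kappa$. The pad of a junction $p\in L$ is
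$$P_g(p)=B\cdot\prod_{L'<L}\ \prod_{\kappa<\operatorname{rank}_g(p)}H(L',\kappa),\tag{3}$$
where $L'$ ranges over the earlier layers of the box. We prove the following two claims together, by induction on $L$.

**Claim A.** For every old half $Z$ of a junction $p\in L$, we have $Z-v'_g(Z)\sqsubseteq P_g(p)$.

**Claim B.** For every $p\in L$, the hub $H(L,\operatorname{rank}_g(p))$ contains the old window of $p$. If $p$ is a sender, it also contains $P_g(p)+v'_g(p)$.

*Proof of Claim A.* Suppose case (a) applies. Then $q$ lies in the preceding layer, and (1) for round $g+1$ gives $\operatorname{rank}_g(q)<\operatorname{rank}_g(p)$. By Claim B and (3), the old window of $q$ occurs in $P_g(p)$, and hence so does $Z$.

It remains to see that $v'_g(Z)=0$. This is clear if $p$ is a carrier. Otherwise $p$ is a receiver of round $g+1$. It is then zero after round $g$ and makes no addition in that round, so $v'_g(Z)=0$.

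Suppose case (b) applies. Write
$$v_g(Z)=v'_g(Z)+\lambda+\sum_{i=1}^{f}v'_g(q_i),$$
with $\lambda=0$ and $f=0$ if nothing is added to $Z$. The invariant and the definition of $B$ give
$$Z-v'_g(Z)\ \sqsubseteq\ B+\sum_{i=1}^f v'_g(q_i).$$
Put $q_0=p$. We have $B\sqsubseteq P_g(q_f)$. For each $i\ge1$, the sender $q_i$ has an earlier layer and a smaller rank than $q_{i-1}$. Claim B and (3) therefore give
$$P_g(q_i)+v'_g(q_i)\sqsubseteq P_g(q_{i-1}).$$
Applying this for $i=f,\dots,1$ proves the claim. ∎

*The extension.* Process the junctions of $L$ in slot order. Let $Z$ be the right half of $p$, and put $P=P_g(p)$ and $v=v'_g(Z)$. By Claim A, we can write $P+v=XZY$.

- If $Z$ has no link in round $g$, replace it by $ZY(P+v)(P+v)$.
- If $Z$ is linked to $q$, then $q$ has already been processed and has the same pad. As shown next, $W(q)$ begins with $P+v$. Replace $Z$ by $W(q)$ with the prefix $X$ removed.

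In both cases the old half is a prefix of the new one. Left halves are treated symmetrically.

We verify by induction in slot order that each new window has the form
$$W(p)=(P+\mu_{\rm left})\cdot\operatorname{core}(p)\cdot(P+\mu_{\rm right}),\tag{4}$$
with the following properties.

1. If $p$ is a sender, the $\mu$ on its own side is $v'_g(p)$ and the other is zero. If $p$ is not a sender, both are zero.
2. The core contains the old window of $p$ and the cores of the junctions to which $p$ links. If $p$ is a sender, the core also contains $P+v'_g(p)$.

An unlinked half has two copies of $P+v$ at its outer end. The outer copy is the end factor in (4), and the inner copy belongs to the core. Here $v\ne0$ is possible only on the own side of a sender, and a sender has no linked halves.

A linked half of a carrier has value zero. Its target is not a sender, so both ends of the target's window equal $P$. One end admits the extension, and the other becomes the end of $W(p)$.

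The linked half of a receiver has the value of its sender, whose side is opposite. If this half is the right one, the sender's window begins with $P+v$ and ends with $P$, as needed. The other case is symmetric.

In both linked cases, only part of an end factor of $W(q)$ is removed, so $\operatorname{core}(q)$ survives. This proves (4) and its two properties.

*Proof of Claim B.* Every junction of $L$ is reached by links from a root of $L$ with the same rank. By property 2, its core occurs in the window of that root. ∎

Finally, a half linked in round $g$ occurs in the new window of its target. An unlinked half satisfies $Z-v'_g(Z)\sqsubseteq P_g(p)^3$. It was not changed by the copy step, so $v'_g(Z)=v_{g-1}(Z)$. This is Invariant $g-1$.

### Assembling the String

A *$g$-block* is a maximal set of slots that agree in all coordinates at least $g$. It is an interval in the slot order. A $g$-layer lies in a $g$-block, and a $g$-box lies in a $(g+1)$-block.

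The string $T$ starts with the letter $0$. For each slot in order, we then append the following.

1. For $g=K,\dots,1$: if the slot starts a $(g+1)$-block, the bases of all $g$-boxes in that block; then, if it starts a $g$-block, the cubes of the pads of all $g$-layers in that block.
2. The final windows of the junctions of the slot.
3. For each $g$ such that the slot ends a $g$-block, the hubs of all $g$-layers in that block.

We parse these parts as follows.

*Windows.* Invariant $0$ holds at the end, and $v_0=0$. So each final half occurs in a window of an earlier slot or in a cube already written. This takes two phrases per junction, or $O(D^2sK^{K+1})$ in total.

*Hubs.* A window from stage $g$ occurs in the corresponding final window, which has been written. This takes one phrase per root and round. By (2), the total is $O(D^2sK^{K+1})$.

*Pads.* The base in (3) has been written. So have the hubs, since they belong to earlier $g$-blocks. A cube takes $O(KD')$ phrases, and a layer has at most $D'$ pads. Each round has at most $K^K$ layers. The total is $O(K^{K+2}D'^2)$, which is $O(D^2sK^{K+1})$ because $K\le\sqrt s$.

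*Bases.* For $g<K$, a $g$-box consists of at most $K$ of the $(g+1)$-layers, whose cubes have just been written. For $g=K$, the origin is the initial letter. The unshifted origins thus take at most $KD'$ phrases per box, which is within the bound for pads. The shifted origins take $\Gamma$ phrases in total, and they are the only phrases with nonzero shifts.

By downward induction on $g$, every pad contains the letter $0$. Claim B then shows that the value of every sender is a letter of $T$.

### Bounding the Lengths

Let $J=O(D^2sK^{d+1})$ bound the number of junctions in a box. Suppose that all origins at stage $g$ have length at most $\ell$. Then $|B|\le2J\ell$.

An unlinked half has at most three times the length of its pad, and a linked half is no longer than the window of its target. Since the links form a forest, a hub has length at most $6|P|$ times the number of junctions in its trees, where $P$ is their common pad.

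By (3) and induction on $\kappa$, a pad of rank $\kappa$ has length at most $(8J)^{\kappa+1}\ell$. The origins therefore grow by a factor of at most $3(8J)^{D'}$ per stage. After $K$ stages, all strings involved have length $2^{O(KD'\log J)}$. This completes the proof of Lemma 3. ∎

## 5 The Lower Bound

### Proof of Theorem 2

Treat the inputs as formal variables, and work in the group of integer linear forms in them. Split the $N$ circuits into batches of the size allowed by Lemma 2. Since $N\ge K^{K+2}$, there are $O(Nh/K^{K+2})$ batches.

For each batch, apply Lemma 2, add idle registers so that $s\ge K^2$, and apply Lemma 3. Concatenate the resulting strings. For a large enough $c_0$, the result has a shifted parse with
$$z'=O\big(NhD^2s/K+N2^hhFI\big)=O\big(NQ(G/K+I+K)\big)$$
phrases, each of length $2^{O(KQ\log^2(GK))}$. Every gate value occurs at a position that depends only on the circuits.

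Now substitute $b$-bit integers for the variables. The shifted parse remains valid. Each letter is a sum of fewer than $z'$ shifts, and each nonzero shift is an input or its negative. So Lemma 1 applies with $V=z'2^b$. Since $b\le N$, its additive $O(\log V)$ phrases are absorbed. This gives the stated bounds on $z$, $n$ and the number of accesses. ∎

### From Matrices to Ordered Circuits

We use the following consequence of the theorem of Lotti and Romani [15] that $\omega(1,1,k)-k\to1$ as $k\to\infty$. Here $\omega(1,1,k)$ is the exponent of multiplying an $a\times a$ matrix by an $a\times a^k$ matrix.

**Lemma 4** ([15])**.** *For every $\delta>0$ there are integers $a\ge2$ and $a'$ such that, over $\mathbb F_2$, an $a\times a$ matrix can be multiplied by an $a\times a'$ matrix using a bilinear algorithm with at most $a^{1+\delta}a'$ products.*

**Lemma 5.** *Fix $\delta>0$, put $\tau=m^\delta$, and let $M\in\mathbb F_2^{m\times u}$ with $1\le u\le m/\tau$. For large $m$ there are an integer $U'=m^{O(1)}$ and an ordered circuit with*
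$$2^hF=m^{o(1)},\qquad G\le m^{1+o(1)}\tau U',\qquad I\le m^{o(1)}\tau uU',$$
*and the following property. For every $Y\in\mathbb F_2^{u\times U'}$, the inputs can be given values in $\{0,1\}$ so that each entry of $MY$ is the parity of a fixed gate. Every gate value is at most $I$.*

*Proof.* Take $a,a'$ from Lemma 4. Let $h$ be the least positive integer with $U=a^{h^2}\ge u$, and put $U'=(a')^{h^2}$. Then $h=O(\sqrt{\log m})$ and $U\le um^{o(1)}\le m$. Pad with zeros, and split $M$ into at most $2m/U$ square blocks $M_i$ of order $U$.

The $h$-th tensor power of the algorithm has $F=m^{o(1)}$ products. It has at most $F$ outputs, since its outputs are linearly independent. Let $w(o,\pi)\in\mathbb F_2$ be the coefficient of product $\pi$ in output $o$.

Taking the $h$-th tensor power once more gives an algorithm for $M_iY$ with $F^h\le\tau UU'$ products:
$$(M_iY)_{o_1,\dots,o_h}=\sum_{\pi\in[F]^h}\Big(\prod_{t=1}^h w(o_t,\pi_t)\Big)\varphi_\pi(M_i)\,\psi_\pi(Y),$$
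where $\varphi_\pi$ and $\psi_\pi$ are linear forms.

We sum over one coordinate at a time, as in Yates's algorithm [22]. There is one input with each address $\pi$, of value $\psi_\pi(Y)$. At level $j\ge1$ there is a gate $(i,o_1,\dots,o_j)$ at each address $(\pi_{j+1},\dots,\pi_h)$.

- For $j=1$, its $\pi_1$-th child is the input $\pi$. This child is present when $w(o_1,\pi_1)\varphi_\pi(M_i)=1$.
- For $j>1$, its $\pi_j$-th child is the gate $(i,o_1,\dots,o_{j-1})$ at address $(\pi_j,\dots,\pi_h)$. This child is present when $w(o_j,\pi_j)=1$.

The parities of the gates of level $h$ are the required entries. Each level has at most $(2m/U)F^h$ gates, and $I=F^h$. Each gate sums a subset of the inputs, so its value is at most $I$. ∎

### Proof of Theorem 1

We may assume $\varepsilon\le1$ and $c\ge0$. Put
$$C=\frac{3(c+3)}{\varepsilon}+3,\qquad K=\lceil\tau^{3/\varepsilon}\rceil.$$
Let $M$ have $u$ columns, where $1\le u\le m/\tau^C$. Take the circuit of Lemma 5. Then $Q=m^{o(1)}$, so $K\ge Q$ for large $m$.

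Pack $K$ assignments into one by giving each a field of $\lceil\log_2(I+1)\rceil$ bits. No field overflows. One circuit with inputs of $b=O(K\log m)$ bits thus handles $KU'$ vectors.

Apply Theorem 2 to $N_0$ copies of this circuit. We can choose $N_0=2^{Km^{o(1)}}$ large enough that its assumptions hold and $n\le z^3$. Then $\log n\le Km^{o(1)}$.

Store the resulting string in the assumed random access structure, using $O(z\log^{2-\varepsilon}n)$ bits. This represents $N_0KU'$ vectors. The number of bits per vector is at most
$$m^{o(1)}\,\frac{K^{1-\varepsilon}(G/K+I+K)}{U'}\ \le\ m^{o(1)}\big(m\tau K^{-\varepsilon}+\tau uK+K^2\big)\ \le\ \frac{m^{1+o(1)}}{\tau^2}.$$
The last step uses $K^\varepsilon\ge\tau^3$, $u\le m/\tau^C$ and $\tau^C\le m$. For large $m$, the result is at most $m/(2\tau)$.

To answer a query, recover one gate value and take the parity of one field. This makes $O(\log n)$ accesses, each reading $O(\log^{c+1}n)$ bits. The total is at most $K^{c+2}m^{o(1)}\le\tau^C$.

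Finally, $N_0KU'\le2^{\tau^C}$. For $N\ge2^{\tau^C}$, split the vectors into groups of size $N_0KU'$ and pad the last group. This at most doubles the space. ∎

Corollary 1 follows, since the conclusion of Theorem 1 contradicts the hypothesis.

## 6 Conclusions

We have shown that an LZ77 parse can expose almost logarithmically many independently specified circuit values per phrase. Unless every linear problem has a strong amortized trade-off, polylogarithmic random access therefore needs $z\log^{1-o(1)}n$ words. Under this hypothesis, the linear-space theorem for grammars does not extend to LZ77, and converting to a grammar is optimal up to a factor $\log^{o(1)}n$.

The lower bound is conditional, and the hypothesis is an amortized one. It would be valuable to base it on a single-instance assumption. Our argument also does not exclude access in $n^{o(1)}$ time with $O(z)$ words, another question raised in [10].

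## References

1. J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. Preprint, 2026.
2. J. Alman and R. Williams. Probabilistic rank and matrix rigidity. *STOC*, 2017.
3. H. Bannai, M. Funakoshi, D. Hendrian, M. Matsuda, and S. J. Puglisi. Height-bounded Lempel-Ziv encodings. arXiv:2403.08209, 2024.
4. D. Belazzougui, M. Cáceres, T. Gagie, P. Gawrychowski, J. Kärkkäinen, G. Navarro, A. Ordóñez, S. J. Puglisi, and Y. Tabei. Block trees. *J. Comput. Syst. Sci.*, 117, 2021.
5. C. H. Bennett. Logical reversibility of computation. *IBM J. Res. Dev.*, 17(6), 1973.
6. P. Bille, I. L. Gørtz, R. Jessen, J. Li, S. R. Tarnow, and R. Zhou. Logarithmic separation between LZ77 and LZ-End and grammar compression. arXiv:2610.32818, 2026.
7. P. Bille, G. M. Landau, R. Raman, K. Sadakane, S. R. Satti, and O. Weimann. Random access to grammar-compressed strings and trees. *SIAM J. Comput.*, 44(3), 2015.
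8. I. Boneh and P. Gawrychowski. Random access to LZ-End: Faster and deterministic. arXiv:2607.14923, 2026.
9. M. Charikar, E. Lehman, D. Liu, R. Panigrahy, M. Prabhakaran, A. Sahai, and A. Shelat. The smallest grammar problem. *IEEE Trans. Inf. Theory*, 51(7), 2005.
10. A. Duyster and T. Kociumaka. Random access in grammar-compressed strings: Optimal trade-offs in almost all parameter regimes. arXiv:2602.10864, 2026.
11. Z. Dvir, A. Golovnev, and O. Weinstein. Static data structure lower bounds imply rigidity. *STOC*, 2019.
12. M. Ganardi, A. Jeż, and M. Lohrey. Balancing straight-line programs. *J. ACM*, 68(4), 2021.
13. I. Goldstein, T. Kopelowitz, M. Lewenstein, and E. Porat. Conditional lower bounds for space/time tradeoffs. *WADS*, 2017.
14. D. Kempa and B. Saha. An upper bound and linear-space queries on the LZ-End parsing. *SODA*, 2022.
15. G. Lotti and F. Romani. On the asymptotic complexity of rectangular matrix multiplication. *Theor. Comput. Sci.*, 23, 1983.
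16. G. Navarro. Indexing highly repetitive string collections. arXiv:2004.02781, 2020.
17. M. Pătraşcu and E. D. Demaine. Logarithmic lower bounds in the cell-probe model. *SIAM J. Comput.*, 35(4), 2006.
18. M. Pătraşcu and L. Roditty. Distance oracles beyond the Thorup–Zwick bound. *SIAM J. Comput.*, 43(1), 2014.
19. W. Rytter. Application of Lempel-Ziv factorization to the approximation of grammar-based compression. *Theor. Comput. Sci.*, 302, 2003.
20. E. Verbin and W. Yu. Data structure lower bounds on random access to grammar-compressed strings. *CPM*, 2013.
21. E. Viola. Lower bounds for data structures with space close to maximum imply circuit lower bounds. *Theory of Computing*, 15, 2019.
22. F. Yates. *The Design and Analysis of Factorial Experiments*. Imperial Bureau of Soil Science, 1937.
23. J. Ziv and A. Lempel. A universal algorithm for sequential data compression. *IEEE Trans. Inf. Theory*, 23(3), 1977.
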